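\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Hochster's theta invariant and Hilbert polynomials}
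\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the homogeneous coordinate ring of a smooth projective
hypersurface over an arbitrary field. Hochster's invariant
$\theta(M,N)$ compares the lengths of the high even and odd torsion
modules of two finitely generated $R$-modules. Moore, Piepmeyer,
Spiroff and Walker proved that it vanishes when $R$ has even dimension,
as Dao had conjectured. We give a short proof of their theorem. After
an elementary reduction, counting dimensions in one four-term complex
expresses $\theta(M,N)$ through the Hilbert polynomials of $N$ and
$M\otimes_R N$. The Lefschetz theorem then allows $N$ to be replaced by
free modules. The same count yields their formula for $\theta$ in odd
dimension, and its sign in characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

Over a hypersurface $R$ with an isolated singularity, the modules
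$\Tor_i^R(M,N)$ attached to finitely generated modules $M$ and $N$
eventually have finite length and repeat with period two. The integer
\[
 \theta(M,N)=\length\Tor^R_{2i}(M,N)-\length\Tor^R_{2i+1}(M,N),
 \qquad i\gg0,
\]
was introduced by M.~Hochster \cite{Ho} in connection with the Direct
Summand Conjecture. H.~Dao related its vanishing to the rigidity of
$\Tor$, and made the following prediction.

\begin{conj}[Dao \cite{Dao1}]\label{conj}
If an isolated hypersurface singularity contains a field and has even
dimension, then its theta pairing is zero.
\end{conj}

Moore, Piepmeyer, Spiroff and Walker \cite[Theorem 3.2]{MPSW} proved
this when $R$ is the homogeneous coordinate ring of a smooth
hypersurface $X\subset\bP^n$ over any field. They pass from $R$ to $X$
by blowing up the vertex and applying the localization sequence of
higher $K$-theory. They then sum the Hilbert series of all the torsion
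modules, interpret the result by push-forward along a finite projection
$X\to\bP^{n-1}$, and carry that push-forward into cohomology with the
Grothendieck-Riemann-Roch theorem. The weak Lefschetz theorem finishes
the argument.

Later proofs reach rings that are not graded, and use more machinery.
Buchweitz and van Straten \cite{BvS} work over $\bC$ with topological
$K$-theory, Polishchuk and Vaintrob \cite{PV} in characteristic zero
with Hochschild homology, and Walker \cite{Wa} in any characteristic
with \'etale $K$-theory. Dao and Kurano \cite{DK} use bivariant classes
to show that $\theta$ respects numerical equivalence when the
singularity has a resolution, and they deduce the graded case from this.

This note gives a direct proof of the theorem of \cite{MPSW}; see
Theorem \ref{even}. One may suppose that $M$ and $N$ are graded and that
$M$ is maximal Cohen-Macaulay. Then $\theta(M,N)$ is the Euler
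characteristic of a four-term complex, and counting dimensions gives
\[
 \theta(M,N)=\chi(\cL\otimes\wt N)-\chi(\cE\otimes\wt N)
\]
for two explicit vector bundles $\cL$ and $\cE$ that depend only on $M$.
So $\theta(M,N)$ is a linear function of the Chern character of $\wt N$.
This function vanishes on free modules, and for $n$ even the Chern
characters of free modules span the even cohomology of $X$. For $n$ odd,
the same formula gives the other two main results of \cite{MPSW}; see
Theorems \ref{odd} and \ref{sign}.

The proof needs no blow-up, higher $K$-theory, Hilbert series or finite
projection. It retains two classical theorems about $X$: the
Hirzebruch-Riemann-Roch formula and Lefschetz's description of the
cohomology of a hypersurface. It does not apply to rings without a
grading.

The closest earlier calculations are the Hilbert series arguments of
\cite[Lemma 4.2]{MPSW} and, for transverse cycles, \cite[\S2]{BvS}. Our
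Proposition \ref{formula} is a finite substitute for them. The principle
that $\theta$ depends only on numerical data is that of \cite{MPSW} and
\cite{DK}, and the use of weak Lefschetz for Conjecture \ref{conj} goes
back to Dao \cite[\S4]{Dao2}. None of the results of those papers is
used in the proofs below.

\section{Background}

The following notation is fixed for the whole paper:
\begin{equation}\label{setup}
\begin{tabular}{l@{\hspace{.7em}}l}
$\bullet$ & $k$ is a field, and $S=k[x_0,\dots,x_n]$ has the standard grading;\\
$\bullet$ & $R=S/(f)$ for a nonzero form $f$ of degree $d\geq1$;\\
$\bullet$ & $X=\Proj(R)$ is smooth over $k$, and $\fm=(x_0,\dots,x_n)$.
\end{tabular}
\end{equation}
Thus $\dim R=n$. All modules are finitely generated.

Each $R_{x_i}$ is a Laurent polynomial ring over the coordinate ring of
an affine chart of $X$, so it is regular. High torsion modules are
therefore supported at $\fm$, and their lengths are their dimensions over
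$k$. In particular, extending the field $k$ preserves both \eqref{setup}
and the values of $\theta$.

\subsection{Modules}

Write $G(R)$ for the Grothendieck group of $R$-modules. By periodicity
and the long exact sequence of $\Tor$, the function $\theta$ is a
bilinear pairing on $G(R)$. It vanishes when either module is free, so
replacing a module by a first syzygy changes only its sign. Call a graded
module \emph{maximal Cohen-Macaulay} (MCM) if it is zero or has depth $n$
at $\fm$. An $n$-th graded syzygy is always MCM.

The next lemma is standard; see \cite{KK} for its analogue for Chow
groups.

\begin{lem}\label{graded}
The classes of graded modules generate $G(R)$.
\end{lem}

\begin{proof}
Let $G'$ be the subgroup they generate, and suppose $G'\neq G(R)$. Choose
$I$ maximal among the homogeneous ideals that annihilate some module
whose class is not in $G'$. A prime filtration of that module gives a
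prime $\fp\supseteq I$ with $[R/\fp]\notin G'$. The homogeneous elements
of $\fp$ generate a prime ideal, which equals $I$ by maximality. So
$D=R/I$ is a graded domain, and $\fq=\fp/I$ is nonzero because
$[D]\in G'$.

Inverting the nonzero homogeneous elements of $D$ gives a field or a
Laurent polynomial ring in one variable over a field
\cite[Lemma 1.5.7]{BH}. There $\fq$ becomes principal, generated by some
nonzero $a\in\fq$. Hence a nonzero homogeneous element of $D$ annihilates
$\fq/aD$, and $[\fq/aD]\in G'$ by maximality of $I$. Since $aD\cong D$, we
get $[R/\fp]=[aD]-[\fq]=-[\fq/aD]\in G'$, a contradiction.
\end{proof}

Let $M$ be a graded MCM module. By the Auslander-Buchsbaum formula, it has
a graded resolution
\begin{equation}\label{overS}
 0\to\bigoplus_{s=1}^r S(-b_s)\to\bigoplus_{s=1}^r S(-a_s)\to M\to0,
\end{equation}
where the ranks agree because $fM=0$. The matrix has nonzero determinant,
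so we may number the summands to make its diagonal entries nonzero. Then
$a_s\leq b_s$ for all $s$. As $\Tor_1^S(M,R)=M(-d)$, reduction modulo $f$
gives the exact sequence
\begin{equation}\label{overR}
 0\to M(-d)\to\bigoplus_{s} R(-b_s)\to\bigoplus_{s} R(-a_s)\to M\to0,
\end{equation}
which is one period of Eisenbud's periodic resolution \cite{Ei}. Up to
twist, $M$ is thus its own second syzygy. It follows that $M$ is
projective over each regular ring $R_{x_i}$, so that the associated sheaf
$\wt M$ is a vector bundle on $X$. It also follows that for every $N$,
\begin{equation}\label{lowtor}
 \theta(M,N)=\dim_k\Tor_2^R(M,N)-\dim_k\Tor_1^R(M,N),
\end{equation}
both dimensions being finite.

\subsection{Cohomology}

Suppose that $k$ is separably closed and $n\geq1$. Write $H^{2i}$ for
$H^{2i}_{\text{\'et}}(X,\bQ_\ell(i))$, where $\ell$ is a prime invertible
in $k$. For $k=\bC$ one may instead take $H^{2i}=H^{2i}(X(\bC),\bQ)$; the
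arguments are the same for both choices. The ring $H=\bigoplus_iH^{2i}$
has a trace $\int$, which is zero outside degree $2n-2$. The hyperplane
class $\gamma\in H^2$ satisfies $\gamma^n=0$ and $\int\gamma^{n-1}=d$.

A coherent sheaf $\cF$ has a Chern character
$\ch(\cF)=\sum_i\ch_i(\cF)\in H$. It is additive on short exact
sequences, and $\ch(\cO_X(j))=e^{j\gamma}$. Let $A\subseteq H$ be the
subring spanned by the powers of $\gamma$. Since $(e^\gamma-1)^i$ is
$\gamma^i$ plus higher powers of $\gamma$,
\begin{equation}\label{span}
 A \text{ is spanned by the classes } \ch(\cO_X(j)),\ j\geq0.
\end{equation}

We use two classical theorems. The Hirzebruch-Riemann-Roch formula
\cite[Corollary 15.2.1]{Fu} says that for a vector bundle $\cV$ and a
coherent sheaf $\cF$,
\begin{equation}\label{HRR}
 \chi(\cV\otimes\cF)=\int\ch(\cV)\ch(\cF)\td(X),
\end{equation}
where $\td(X)$ is the Todd class. The weak Lefschetz theorem and
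Poincar\'e duality \cite[VI.7.1, VI.11.2]{Mi} give
\begin{equation}\label{lef}
 H^{2i} \text{ is spanned by } \gamma^i \text{ whenever } 2i\neq n-1.
\end{equation}

\section{Statement of main results}

The results of this section are proved in Sections \ref{hilbert} and
\ref{proofs}. For a graded module $T$, let $P_T(l)=\chi(\wt T(l))$ be its
Hilbert polynomial, so that $P_T(l)=\dim_kT_l$ for $l\gg0$
\cite[Exercise III.5.2]{Ha}.

\begin{prop}\label{formula}
Let $M$ be a graded MCM module with resolution \eqref{overS}. For every
graded module $N$,
\[
 \theta(M,N)=\sum_{s=1}^r\ \sum_{a_s\leq i<b_s}P_N(-i)
   \;-\sum_{0\leq i<d}P_{M\otimes_RN}(-i).
\]
In other words,
$\theta(M,N)=\chi(\cL\otimes\wt N)-\chi(\cE\otimes\wt N)$ for the vector
bundles
\[
 \cL=\bigoplus_{s=1}^r\ \bigoplus_{a_s\leq i<b_s}\cO_X(-i)
 \qquad\text{and}\qquad
 \cE=\bigoplus_{0\leq i<d}\wt M(-i).
\]
\end{prop}

From this we deduce the graded case of Conjecture \ref{conj}.

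\begin{thm}[{\cite[Theorem 3.2]{MPSW}}]\label{even}
Assume \eqref{setup}, over any field $k$, and let $n$ be even. Then
$\theta(M,N)=0$ for all finitely generated $R$-modules $M$ and $N$,
graded or not.
\end{thm}

Now let $n=2m+1$, with $k$ separably closed. For $a,b\in H^{2m}$ put
\[
 \Theta(a,b)=\Big(\int a\gamma^m\Big)\Big(\int b\gamma^m\Big)-d\int ab .
\]
This is zero if $a$ or $b$ is $\gamma^m$, so $\Theta$ descends to the
quotient of $H^{2m}$ by the line through $\gamma^m$. In view of Lemma
\ref{graded}, the next result determines $\theta$ on all of $G(R)$.

\begin{thm}[{\cite[Theorem 3.3]{MPSW}}]\label{odd}
Assume \eqref{setup}, with $k$ separably closed and $n=2m+1$. For all
graded modules $M$ and $N$,
\[
 \theta(M,N)=\Theta\big(\ch_m(\wt M),\ch_m(\wt N)\big).
\]
\end{thm}

\begin{thm}[{\cite[Theorem 3.4]{MPSW}}]\label{sign}
Assume \eqref{setup}, with $n=2m+1$. If $k=\bC$, then $(-1)^{m+1}\Theta$
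is positive definite on the subspace of $H^{2m}(X(\bC),\bQ)/\bQ\gamma^m$
spanned by the classes $\ch_m(\cF)$ of coherent sheaves. Over any field of
characteristic zero, $(-1)^{m+1}\theta$ is positive semi-definite on
$G(R)\otimes\bQ$.
\end{thm}

\begin{example}
Let $R=k[x,y,u,v]/(xu+yv)$, let $M$ be the ideal $(x,y)$, and let
$N=R/M=k[u,v]$. Here $r=d=2$, $a_s=1$ and $b_s=2$. The $k[u,v]$-module
$M\otimes_RN$ has two generators of degree one and one relation of degree
two, so $P_{M\otimes_RN}(l)=l+1=P_N(l)$. Proposition \ref{formula} gives
$\theta(M,N)=2\cdot0-(1+0)=-1$. Since $M$ is a first syzygy of $N$, we
recover the familiar value $\theta(N,N)=1$.
\end{example}

\section{Hilbert polynomials and the theta invariant}\label{hilbert}

This section contains the dimension count. The field $k$ is arbitrary.

\begin{proof}[Proof of Proposition \ref{formula}]
Put $T=M\otimes_RN$. Tensoring \eqref{overR} with $N$ gives a complex
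\begin{equation}\label{complex}
 0\to T(-d)\to\bigoplus_sN(-b_s)\to\bigoplus_sN(-a_s)\to T\to0 .
\end{equation}
Splitting \eqref{overR} into two short exact sequences shows that its
homology modules, from left to right, are $\Tor_2^R(M,N)$,
$\Tor_1^R(M,N)$, $0$ and $0$.

For a graded module $U$, set $h_U(l)=\sum_{j\leq l}\dim_kU_j$. The part of
\eqref{complex} in degrees at most $l$ is a complex of finite-dimensional
vector spaces, and for $l\gg0$ it carries all of the homology. Taking its
Euler characteristic and using \eqref{lowtor}, we find
\[
 \theta(M,N)=\sum_s\big(h_N(l-a_s)-h_N(l-b_s)\big)
   -\big(h_T(l)-h_T(l-d)\big).
\]
Now $h_U(l-a)-h_U(l-b)=\sum_{a\leq i<b}\dim_kU_{l-i}$ whenever $a\leq b$.
So for $l\gg0$,
\[
 \theta(M,N)=\sum_s\ \sum_{a_s\leq i<b_s}P_N(l-i)
   \;-\sum_{0\leq i<d}P_T(l-i).
\]
The right side is a polynomial in $l$, so the equality also holds at
$l=0$. This is the first formula. The second restates it, because
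$\wt T=\wt M\otimes\wt N$.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

Let $k$ be separably closed and $n\geq1$. For a graded MCM module $M$, put
$\kappa_M=(\ch\cL-\ch\cE)\td(X)$. Proposition \ref{formula} and
\eqref{HRR} give
\begin{equation}\label{linear}
 \theta(M,N)=\int\kappa_M\ch(\wt N)
 \qquad\text{for every graded module } N.
\end{equation}
The left side vanishes for $N=R(j)$. By \eqref{span}, therefore,
\begin{equation}\label{orth}
 \int\kappa_M\,a=0\qquad\text{for every } a\in A.
\end{equation}

\begin{proof}[Proof of Theorem \ref{even}]
By extending the field, applying Lemma \ref{graded} and taking syzygies,
we may assume that $k$ is separably closed, that $M$ and $N$ are graded,
and that $M$ is MCM. If $n=0$, all Hilbert polynomials vanish, and
Proposition \ref{formula} gives the result. Otherwise $H=A$ by
\eqref{lef}, since $n-1$ is odd. Hence $\theta(M,N)=0$ by \eqref{linear}
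and \eqref{orth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
For $v\in H$ with component $v_m\in H^{2m}$, put
\[
 v^\circ=v_m-\frac1d\Big(\int v_m\gamma^m\Big)\gamma^m .
\]
Then $v^\circ$ is orthogonal to $A$ for the pairing $(a,b)\mapsto\int ab$,
and $v-v^\circ\in A$ by \eqref{lef}. Also $\gamma v^\circ=0$. This is clear
for $m=0$; for $m>0$, \eqref{lef} gives $\gamma v^\circ=c\gamma^{m+1}$ for a
scalar $c$, and $cd=\int\gamma^mv^\circ=0$. Finally, for $u,v\in H$,
\begin{equation}\label{prim}
 \Theta(u_m,v_m)=-d\int u^\circ v=-d\int u^\circ v^\circ .
\end{equation}

Both sides of the asserted formula are additive on short exact sequences
of graded modules $M$, and both vanish for $M=R(j)$. So we may assume that
$M$ is MCM. Put $u=\ch(\wt M)$, so that
\[
 \kappa_M=\Big(\ch\cL-u\sum_{0\leq i<d}e^{-i\gamma}\Big)\td(X).
\]
The Euler and normal bundle sequences give
$\td(X)=\td(\cO_X(1))^{n+1}/\td(\cO_X(d))$, which lies in $1+\gamma A$.
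Since $\ch\cL$ and $u-u^\circ$ lie in $A$, and $\gamma u^\circ=0$, it
follows that $\kappa_M+du^\circ\in A$. By \eqref{orth}, this element is
also orthogonal to $A$. The pairing is nondegenerate on $A$ because
$\int\gamma^{2m}=d\neq0$. Hence $\kappa_M=-du^\circ$, and the theorem
follows from \eqref{linear} and \eqref{prim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sign}]
Let $k=\bC$. The Hodge-Riemann bilinear relations \cite[\S0.7]{GH} say that
$(-1)^m\int w^2>0$ for every nonzero rational class $w$ of type $(m,m)$
with $\gamma w=0$. Let $v$ be a rational combination of classes
$\ch_m(\cF)$. Then $v^\circ$ is rational of type $(m,m)$, and
$\gamma v^\circ=0$. By \eqref{prim},
\[
 (-1)^{m+1}\Theta(v,v)=d\,(-1)^m\int(v^\circ)^2 .
\]
This is positive unless $v^\circ=0$, that is, unless $v\in\bQ\gamma^m$.

Now let $k$ be any field of characteristic zero. By Lemma \ref{graded}, an
element $x\in G(R)\otimes\bQ$ is a rational combination of finitely many
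graded modules. The form $f$ and homogeneous presentations of these
modules are defined over a finitely generated subfield of $k$, which
embeds in $\bC$. Smoothness descends to this subfield, and field
extensions preserve $\theta$, so we may compute $\theta(x,x)$ over $\bC$.
Theorem \ref{odd} and the preceding paragraph then give
$(-1)^{m+1}\theta(x,x)\geq0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, Cambridge Studies in
Advanced Mathematics, vol.~39, Cambridge University Press, 1993.

\bibitem{BvS}
R.-O.~Buchweitz and D.~van Straten, \emph{An index theorem for modules on a
hypersurface singularity}, Mosc. Math. J. \textbf{12} (2012), 237--259.

\bibitem{Dao1}
H.~Dao, \emph{Decent intersection and Tor-rigidity for modules over local
hypersurfaces}, Trans. Amer. Math. Soc. \textbf{365} (2013), 2803--2821;
arXiv:math/0611568.

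\bibitem{Dao2}
H.~Dao, \emph{Some observations on local and projective hypersurfaces},
Math. Res. Lett. \textbf{15} (2008), 207--219.

\bibitem{DK}
H.~Dao and K.~Kurano, \emph{Hochster's theta pairing and numerical
equivalence}, J. K-Theory \textbf{14} (2014), 495--525.

\bibitem{Ei}
D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an
application to group representations}, Trans. Amer. Math. Soc.
\textbf{260} (1980), 35--64.

\bibitem{Fu}
W.~Fulton, \emph{Intersection theory}, Springer-Verlag, Berlin, 1984.

\bibitem{GH}
P.~Griffiths and J.~Harris, \emph{Principles of algebraic geometry},
Wiley-Interscience, New York, 1978.

\bibitem{Ha}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics,
vol.~52, Springer-Verlag, New York, 1977.

\bibitem{Ho}
M.~Hochster, \emph{The dimension of an intersection in an ambient
hypersurface}, Algebraic geometry (Chicago, 1980), Lecture Notes in Math.,
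vol.~862, Springer, Berlin, 1981, pp.~93--106.

\bibitem{KK}
Y.~Kamoi and K.~Kurano, \emph{On Chow groups of $G$-graded rings}, Comm.
Algebra \textbf{31} (2003), 2141--2160.

\bibitem{Mi}
J.~S.~Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.

\bibitem{MPSW}
W.~F.~Moore, G.~Piepmeyer, S.~Spiroff and M.~E.~Walker, \emph{Hochster's
theta invariant and the Hodge-Riemann bilinear relations}, Adv. Math.
\textbf{226} (2011), 1692--1714; arXiv:0910.1289.

\bibitem{PV}
A.~Polishchuk and A.~Vaintrob, \emph{Chern characters and
Hirzebruch-Riemann-Roch formula for matrix factorizations}, Duke Math. J.
\textbf{161} (2012), 1863--1926.

\bibitem{Wa}
M.~E.~Walker, \emph{On the vanishing of Hochster's $\theta$ invariant},
Ann. K-Theory \textbf{2} (2017), 131--174.

\end{thebibliography}

\end{document}
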